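# A short proof of the Estrada–Rubin null space theorem for the Radon transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estrada and Rubin determined the null spaces of the exterior Radon transform and of the interior dual Radon transform under $L^1$ hypotheses. Their proof rests on a theory of Gegenbauer–Chebyshev fractional integrals. We prove both theorems, in both directions and under the same hypotheses, by a short argument with polynomials. It needs no fractional calculus, no Fourier or Mellin transform, and no identity for special functions.

## 1. The theorems

Let $n\ge2$, and let $S$ be the unit sphere in $\mathbb R^n$ with surface measure $d\theta$. Functions are measurable and complex-valued. The Radon transform and its dual are

$$
Rf(\theta,t)=\int_{\theta^\perp}f(t\theta+u)\,du,\qquad 
R^*\varphi(y)=\int_S\varphi(\theta,y\cdot\theta)\,d\theta .
$$

We call $\varphi$ *even* if $\varphi(-\theta,-t)=\varphi(\theta,t)$. For a spherical harmonic $Y$, put

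$$
f_Y(r)=\int_S f(r\theta)Y(\theta)\,d\theta,\qquad 
\varphi_Y(t)=\int_S\varphi(\theta,t)Y(\theta)\,d\theta .
$$

**Theorem A** ([ER, Theorem 3.7]). *Let $0\le a<\infty$, and suppose that*

$$
\int_{|x|>a_1}\frac{|f(x)|}{|x|}\,dx<\infty\qquad\text{for all }a_1>a. \tag{1}
$$

*Then $Rf(\theta,t)$ converges absolutely for almost all $(\theta,t)$ with $|t|>a$. It vanishes almost everywhere on that set if and only if, for every $m\ge0$ and every spherical harmonic $Y$ of degree $m$, there are constants $c_j$ with*

$$
f_Y(r)=\sum_{j=1}^{\lfloor m/2\rfloor}c_j\,r^{2j-m-n}\qquad\text{for a.e. }r>a. \tag{2}
$$

**Theorem B** ([ER, Theorem 3.6]). *Let $0<b\le\infty$, and let $\varphi$ be even and locally integrable on $S\times(-b,b)$. Then $R^*\varphi(y)$ converges absolutely for almost all $|y|<b$. It vanishes almost everywhere on that set if and only if, for every $m\ge0$ and every spherical harmonic $Y$ of degree $m$, there are constants $c_j$ with*

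$$
\varphi_Y(t)=\sum_{j=1}^{\lfloor m/2\rfloor}c_j\,t^{m-2j}\qquad\text{for a.e. }t\in(0,b). \tag{3}
$$

For $m=0,1$ the sums are empty and equal zero. In [ER], $Y$ runs over an orthonormal basis, which is equivalent by linearity.

### Previous results

Quinto [Q1, Q2], building on Ludwig [Lu], described these null spaces for square-integrable functions. In weighted $L^2$ spaces he obtained the description from a singular value decomposition [Q2, Corollary 3.4]. Côte and Laurent [CL, §5] treat the exterior problem in $L^2$ and $\dot H^1$ in odd dimensions.

Under (1) with $a=0$, Rubin [Ru, Theorem 1.3] proved that (2) is sufficient. He proved necessity under an additional growth restriction at the origin. Estrada and Rubin [ER] removed that restriction and proved Theorems A and B. Theirs is the only proof at this generality that I know of. It has four parts:

1. Each harmonic component of $R^*$ is written as a Gegenbauer fractional integral, or as a Chebyshev one if $n=2$.
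2. A composition formula from [Ru], Mellin inversion, fractional differentiation and an expansion at the origin show that test functions with certain vanishing moments lie in the range of the transposed operator [ER, Propositions 2.1–2.8].
3. A duality argument with a biorthogonal system gives necessity [ER, Lemma 2.11].
4. Sufficiency and the cases $m=0,1$ are quoted from [Ru].

### What is new

The statements are those of [ER]; the contribution here is the proof. We first decompose $\varphi$ in the variable $t$, using orthogonal polynomials, and bring in spherical harmonics only at the end. The equation $R^*\varphi=0$ then says that a triangular part of an array of coefficients vanishes, as in (7) below. Reading the triangle one harmonic at a time gives (3). Every step is an equivalence, and all $n\ge2$ and $m\ge0$ are treated together.

Orthogonal polynomials on the ball are a classical tool in the $L^2$ theory of tomography; see Marr [Ma], Logan and Shepp [LS], Davison [Da], Louis [Lo] and Petrushev [Pe]. From that theory I borrow the elementary slicing lemma of §2 (compare [Xu, §5]) and the choice of weight it dictates. We do not need the singular value decomposition, the Funk–Hecke formula, or any range or inversion theorem. Only finite sums occur, which is why the argument works in $L^1$.

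The change of variables that takes Theorem B to Theorem A is also known [Ru, Lemma 2.6] and is the one used in [ER]. Both it and the slicing lemma are proved below.

## 2. Tools

Besides Fubini's theorem and Gram–Schmidt, we use two textbook facts.

**(W)** An integrable function on a ball or a bounded interval that is orthogonal to all polynomials vanishes almost everywhere. This follows from the Weierstrass approximation theorem.

**(H)** The restrictions to $S$ of the polynomials of degree at most $k$ are exactly the linear combinations of spherical harmonics of degree at most $k$ [SW, Chapter IV, §2].

Let $B$ be the unit ball of $\mathbb R^n$, and put

$$
w(t)=(1-t^2)^{(n-1)/2}.
$$

Let $q_0,q_1,\dots$ be the real orthonormal polynomials obtained from $1,t,t^2,\dots$ by Gram–Schmidt in $L^2((-1,1),w\,dt)$. Then $q_k$ has degree exactly $k$. Since $w$ is even, $q_k(-t)=(-1)^kq_k(t)$. These are normalized Gegenbauer polynomials, but we use no other property of them.

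**Lemma (slicing).** *Let $\theta\in S$, and let $P$ be a polynomial on $\mathbb R^n$ of degree at most $N$. There is a polynomial $P_\theta$ in one variable, of degree at most $N$, such that*

$$
\int_B v(y\cdot\theta)P(y)\,dy=\int_{-1}^1v(t)P_\theta(t)w(t)\,dt\qquad\text{for all }v\in L^1(-1,1). \tag{4}
$$

*If $P=1$, then $P_\theta$ is the volume $\kappa$ of the unit ball of $\mathbb R^{n-1}$.*

*Proof.* Write $y=t\theta+\sqrt{1-t^2}\,u$ with $u\in B\cap\theta^\perp$. This gives (4) with

$$
P_\theta(t)=\int_{B\cap\theta^\perp}P\bigl(t\theta+\sqrt{1-t^2}\,u\bigr)\,du .
$$

The integrand is a sum of terms $t^i(1-t^2)^{j/2}H(u)$, where $i+j\le N$ and $H$ is a homogeneous polynomial of degree $j$. The terms with $j$ odd integrate to zero. The others are polynomials in $t$ of degree at most $N$. ∎

## 3. Proof of Theorem B

Evenness gives $\varphi_Y(-t)=(-1)^m\varphi_Y(t)$. Hence (3) is equivalent to:

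$$
\varphi_Y\text{ agrees a.e. on }(-b,b)\text{ with a polynomial of degree less than }m. \tag{5}
$$

For $m=0$ this means $\varphi_Y=0$.

Each of the conditions $R^*\varphi=0$ and (5) holds for the radius $b$ if and only if it holds for every radius $\rho<b$. Replacing $\varphi(\theta,t)$ by $\varphi(\theta,\rho t)$, we may therefore assume that $b=1$ and $\varphi\in L^1(S\times(-1,1))$.

The lemma with $P=1$ gives

$$
\int_S\int_B|\varphi(\theta,y\cdot\theta)|\,dy\,d\theta\le\kappa\,\|\varphi\|_{L^1}.
$$

So $R^*\varphi$ converges absolutely almost everywhere and is a well-defined element of $L^1(B)$. This bound also justifies the use of Fubini's theorem below.

For $k\ge0$ define

$$
h_k(\theta)=\int_{-1}^1\varphi(\theta,t)q_k(t)w(t)\,dt,\qquad 
G_k(y)=\int_S h_k(\theta)\,q_k(y\cdot\theta)\,d\theta .
$$

Then $h_k\in L^1(S)$, $h_k(-\theta)=(-1)^kh_k(\theta)$, and $G_k$ is a polynomial of degree at most $k$.

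**Step 1. $R^*\varphi=0$ a.e. on $B$ if and only if $G_k=0$ for all $k$.**

Let $P$ be a polynomial of degree at most $N$. For almost every $\theta$, the function

$$
v(t)=\varphi(\theta,t)-\sum_{k\le N}h_k(\theta)q_k(t)
$$

is orthogonal, with weight $w$, to $q_0,\dots,q_N$, and hence to $P_\theta$. By (4), $\int_Bv(y\cdot\theta)P(y)\,dy=0$. Integrating over $\theta$ gives

$$
\int_B(R^*\varphi)\,P\,dy=\int_B(G_0+\dots+G_N)\,P\,dy. \tag{6}
$$

If all $G_k$ vanish, then $R^*\varphi=0$ by (6) and (W). Otherwise let $G_N$ be the first nonzero one and take $P=\overline{G_N}$. The right side of (6) is then $\int_B|G_N|^2>0$, so $R^*\varphi\ne0$ in $L^1(B)$.

**Step 2. $G_k=0$ if and only if $h_k$ is orthogonal on $S$ to all polynomials of degree at most $k$.**

The "if" part holds because $\theta\mapsto q_k(y\cdot\theta)$ is such a polynomial.

Conversely, suppose $G_k=0$. For $|\alpha|=k$, the coefficient of $y^\alpha$ in $G_k$ is a nonzero multiple of $\int_Sh_k(\theta)\theta^\alpha\,d\theta$. So $h_k$ is orthogonal to all homogeneous polynomials of degree $k$. Now let $|\beta|\le k$.

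- If $k-|\beta|$ is even, then $\theta^\beta$ agrees on $S$ with $\theta^\beta|\theta|^{k-|\beta|}$, a homogeneous polynomial of degree $k$.
- If $k-|\beta|$ is odd, then $h_k(\theta)\theta^\beta$ is an odd function.

In both cases $\int_Sh_k(\theta)\theta^\beta\,d\theta=0$.

**Step 3. Conclusion.**

By Steps 1 and 2 and (H), $R^*\varphi=0$ if and only if $\int_Sh_kY\,d\theta=0$ whenever $Y$ is a spherical harmonic with $\deg Y\le k$. By Fubini's theorem, this condition reads

$$
\int_{-1}^1\varphi_Y(t)\,q_k(t)\,w(t)\,dt=0\qquad\text{whenever }k\ge\deg Y. \tag{7}
$$

Fix $Y$ of degree $m$. For every $k\geq 0$, let $\gamma_k$ be the integral in (7). If (5) holds, then $\gamma_k=0$ for $k\ge m$ by orthogonality. Conversely, if $\gamma_k=0$ for $k\ge m$, then the integrable function

$$
\Bigl(\varphi_Y-\sum_{k<m}\gamma_kq_k\Bigr)w
$$

is orthogonal to every polynomial. It vanishes by (W), which gives (5). ∎

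## 4. Proof of Theorem A

Put $b=1/a$, with $b=\infty$ if $a=0$. Define the even function

$$
\varphi(\theta,t)=|t|^{-n}f(\theta/t),\qquad 0<|t|<b .
$$

For $0<\rho<b$, the substitution $r=1/|t|$ and hypothesis (1) give

$$
\int_S\int_{-\rho}^{\rho}|\varphi(\theta,t)|\,dt\,d\theta
=2\int_{|x|>1/\rho}\frac{|f(x)|}{|x|}\,dx<\infty .
$$

So Theorem B applies to $\varphi$.

Let $\omega\in S$ and $p>a$. Parametrize the hyperplane $x\cdot\omega=p$ by central projection from a hemisphere:

$$
x=\frac{p\,\theta}{\theta\cdot\omega},\qquad \theta\in S,\quad\theta\cdot\omega>0 .
$$

To find the area element, write $\theta=\omega\cos\psi+\eta\sin\psi$ with $\eta\in S\cap\omega^\perp$. Then $d\theta=\sin^{n-2}\psi\,d\psi\,d\eta$, and $x=p\omega+s\eta$ with $s=p\tan\psi$. The area element is therefore

$$
s^{n-2}\,ds\,d\eta=p^{n-1}(\theta\cdot\omega)^{-n}\,d\theta .
$$

Using the evenness of $\varphi$, we obtain

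$$
Rf(\omega,p)
=\int_{\theta\cdot\omega>0}f\Bigl(\frac{p\,\theta}{\theta\cdot\omega}\Bigr)\frac{p^{n-1}\,d\theta}{(\theta\cdot\omega)^{n}}
=\frac1{2p}\,R^*\varphi\Bigl(\frac{\omega}{p}\Bigr).
$$

The same identity holds for $|f|$ and $|\varphi|$, so one side converges absolutely exactly when the other does.

The map $(\omega,p)\mapsto\omega/p$ is a diffeomorphism of $S\times(a,\infty)$ onto $\{0<|y|<b\}$, and $Rf(-\omega,-p)=Rf(\omega,p)$. Hence $Rf$ converges absolutely almost everywhere on $\{|t|>a\}$. It vanishes almost everywhere there if and only if $R^*\varphi=0$ almost everywhere on $\{|y|<b\}$, which by Theorem B is equivalent to (3). Finally, $f_Y(r)=r^{-n}\varphi_Y(1/r)$, so (3) is equivalent to (2). ∎

**Scope.** The kernel descriptions in [ER, §§4–7] concern the Cormack–Quinto, Funk, spherical slice and hyperbolic transforms. They are deduced there from Theorems A and B by changes of variables, which we do not repeat. The auxiliary results of [ER, §2] on fractional integrals with a general parameter are neither used nor reproved here.

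## References

Statement numbers in [ER] and [Ru] refer to the arXiv versions.

[CL] R. Côte and C. Laurent, *Concentration close to the cone for linear waves*, arXiv:2109.08434.

[Da] M. E. Davison, *A singular value decomposition for the Radon transform in $n$-dimensional Euclidean space*, Numer. Funct. Anal. Optim. 3 (1981), 321–340.

[ER] R. Estrada and B. Rubin, *Null spaces of Radon transforms*, Adv. Math. 290 (2016), 1159–1182; arXiv:1504.03766.

[LS] B. F. Logan and L. A. Shepp, *Optimal reconstruction of a function from its projections*, Duke Math. J. 42 (1975), 645–659.

[Lo] A. K. Louis, *Orthogonal function series expansions and the null space of the Radon transform*, SIAM J. Math. Anal. 15 (1984), 621–633.

[Lu] D. Ludwig, *The Radon transform on Euclidean space*, Comm. Pure Appl. Math. 19 (1966), 49–81.

[Ma] R. B. Marr, *On the reconstruction of a function on a circular domain from a sampling of its line integrals*, J. Math. Anal. Appl. 45 (1974), 357–374.

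[Pe] P. P. Petrushev, *Approximation by ridge functions and neural networks*, SIAM J. Math. Anal. 30 (1998), 155–189.

[Q1] E. T. Quinto, *Null spaces and ranges for the classical and spherical Radon transforms*, J. Math. Anal. Appl. 90 (1982), 408–420.

[Q2] E. T. Quinto, *Singular value decompositions and inversion methods for the exterior Radon transform and a spherical transform*, J. Math. Anal. Appl. 95 (1983), 437–448.

[Ru] B. Rubin, *Gegenbauer–Chebyshev integrals and Radon transforms*, arXiv:1410.4112.

[SW] E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton University Press, 1971.

[Xu] Y. Xu, *Reconstruction from Radon projections and orthogonal expansion on a ball*, arXiv:0705.1984.
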